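# The stability functional for conservation laws as a monotone limit of lattice averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo and Guerra extended the Bressan–Liu–Yang stability functional to all pairs of functions of small total variation, once by relaxation and once by wave measures. They proved that the two extensions coincide, and that the resulting functional is equivalent to the $L^1$ distance, lower semicontinuous, and nonincreasing along the Standard Riemann Semigroup. We give a short proof of this theorem. Sample both functions on a lattice of mesh $h$ and average the functional over the position of the lattice. This average is $L^1$-continuous, and it increases to the wave-measure functional as $h$ is repeatedly halved.

## 1. Introduction

**Known results.** For a strictly hyperbolic system $u_t+f(u)_x=0$, Liu and Yang [9] and Bressan, Liu and Yang [5] introduced a weighted $L^1$ distance $\Phi$ that almost decreases along pairs of approximate solutions. Colombo and Guerra [6, Theorem 1.1] extended $\Phi$ to the whole domain of the semigroup and proved the theorem described in the abstract.

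To our knowledge, theirs is the only proof of that theorem. It passes through thirteen lemmas and propositions. These include:

- a rearrangement of step functions by three elementary operations, with error terms [6, 3.8–3.9];
- three separate semicontinuity arguments [6, 3.10, 3.13, 4.6];
- a quantitative approximation of wave measures and of their products [6, 4.1, 4.2, 4.5].

For interaction functionals of a single function, lower semicontinuity is due to Baiti and Bressan [3]; see also [4, Chapter 10] and LeFloch and Trivisa [8]. Baitenov and Modena [2] recently constructed another such functional and showed that it is the supremum of its values on piecewise constant samplings. That description fails for $\Phi$, because sampling can widen a narrow bump and so increase $\Phi$.

**What is new.** We show that sampling does not increase $\Phi$ *on average*. Let $u^{h,\theta}$ be $u$ sampled on the lattice $\theta+h\mathbb Z$. Then the wave-measure functional satisfies

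$$
\Phi(u,\tilde u)=\sup_{h=1,\frac12,\frac14,\dots}\Phi_h(u,\tilde u),
\qquad
\Phi_h(u,\tilde u):=\frac1h\int_0^h\Phi(u^{h,\theta},\tilde u^{h,\theta})\,d\theta,
\tag{$*$}
$$

and each $\Phi_h$ is $L^1$-continuous. This is an analogue of the formula $\mathrm{TV}(u)=\sup_{h>0}h^{-1}\|u(\cdot+h)-u\|_{L^1}$.

Formula $(*)$ takes two short lemmas and replaces all the steps listed above. Lower semicontinuity follows because $\Phi$ is a supremum of continuous functionals. The equality of the two extensions follows because some position of the lattice does at least as well as the average.

**What is borrowed.** Averaging over sampling points is Glimm's idea [7]. The fact that merging adjacent jumps lowers Glimm-type functionals is used in [4, Lemma 10.2] and [6, 3.2, 3.8].

Beyond the local theory of the Riemann problem, we quote two classical results on conservation laws, both also quoted in [6]. The first is Glimm's interaction estimate. The second is the front tracking theorem of [5]. It enters only in Section 5, where we follow [6] in passing from approximate to exact solutions. We assume no result of [6], and no semicontinuity or approximation theorem for wave measures.

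## 2. Definitions and statement

We write $|\cdot|$ for the $\ell^1$ norm on $\mathbb R^n$, $\|\cdot\|$ for the $L^1$ norm, and $s^\pm=\max(\pm s,0)$. Functions of bounded variation are taken right continuous. A *step function* is a piecewise constant $L^1$ function with finitely many jumps. The letter $C$ denotes constants depending only on $f$ and on the parameters fixed in this section.

### Waves

Let $\Omega\subseteq\mathbb R^n$ be an open set containing $0$, and let $f\in C^4(\Omega;\mathbb R^n)$. Assume that $Df$ has real eigenvalues $\lambda_1<\dots<\lambda_n$ and that each field is genuinely nonlinear or linearly degenerate. Let $G$ be the set of genuinely nonlinear indices.

The $j$-th shock and rarefaction curves are parametrized by arc length if $j\notin G$. If $j\in G$, they are parametrized so that $\lambda_j$ has a constant derivative $k_j>0$ along them. Let $r_j(a)$ be their initial tangent at the state $a$, and let $L(a)$ be the inverse of the matrix with columns $r_j(a)$.

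For $a,b$ in a small closed ball $U$ about $0$, let $E(a,b)\in\mathbb R^n$ be the vector of wave strengths in the Riemann problem $(a,b)$. Its entries are the parameters of the $n$ successive Lax curves leading from $a$ to $b$. Define $q(a,b)$ in the same way using only shock curves. By the implicit function theorem [4, Chapter 5], $E$ and $q$ are $C^1$ on $U\times U$, and

$$
\begin{gathered}
C^{-1}|b-a|\le |E(a,b)|,\ |q(a,b)|\le C|b-a|,\\
E(a,b)=L(c)(b-a)+o(|b-a|)\quad\text{as }a,b\to c .
\end{gathered}
\tag{1}
$$

For $\sigma,\tau\in\mathbb R^n$, the sum over approaching waves is

$$
B(\sigma,\tau)=\sum_{i>j}|\sigma_i||\tau_j|
+\sum_{i\in G}\big(\sigma_i^-\tau_i^-+\sigma_i^+\tau_i^-+\sigma_i^-\tau_i^+\big).
$$

Glimm's interaction estimate ([7]; see also [10, Chapter 19]) states that, if $U$ is small, there is a constant $K>0$ such that

$$
|E(a,c)-E(a,b)-E(b,c)|\le K\,B\big(E(a,b),E(b,c)\big)
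\qquad(a,b,c\in U).
\tag{2}
$$

The function $B$ is subadditive and positively homogeneous in each variable, and $0\le B(\sigma,\tau)\le|\sigma||\tau|$. Hence

$$
|B(\sigma,\tau)-B(\sigma',\tau')|\le|\sigma-\sigma'||\tau|+|\sigma'||\tau-\tau'|.
$$

For summable sequences of vectors $(\sigma_k)$ and $(\tau_k)$, this gives

$$
\Big|\sum_{k<l}B(\sigma_k,\sigma_l)-\sum_{k<l}B(\tau_k,\tau_l)\Big|
\le\Big(\sum_k|\sigma_k|+\sum_k|\tau_k|\Big)\sum_k|\sigma_k-\tau_k| .
\tag{3}
$$

### Wave measures

Let $u\in L^1\cap BV$ take values in $U$. Its wave measure $\mu=(\mu_1,\dots,\mu_n)$ is

$$
\mu=L(u)\,(Du)_{\rm cont}+\sum_y E\big(u(y-),u(y)\big)\,\delta_y ,
$$

where $(Du)_{\rm cont}$ is the nonatomic part of $Du$. Put $m=|Du|$ and write $Du=p\,m$. Then $\mu=g\,m$, where

$$
g(y)=
\begin{cases}
E\big(u(y-),u(y)\big)/m(\{y\})&\text{if $u$ jumps at $y$},\\
L(u(y))\,p(y)&\text{otherwise.}
\end{cases}
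\tag{4}
$$

The Glimm functionals are

$$
V(u)=\int|g|\,dm,\qquad
Q(u)=\iint_{y<z}B\big(g(y),g(z)\big)\,dm(y)\,dm(z),\qquad
\Upsilon=V+C_0Q .
$$

Since $\mu_i^\pm=g_i^\pm m$, this is the usual definition of $Q$ by products of wave measures. If $Du$ is purely atomic and $\sigma_y=\mu(\{y\})$, the formulas reduce to $V=\sum_y|\sigma_y|$ and $Q=\sum_{y<z}B(\sigma_y,\sigma_z)$.

By (1) and (4), $V$ is comparable to the total variation. Fix $\eta>0$ so small that all functions in the $L^1$-closed set

$$
X=\{u\in L^1(\mathbb R;\mathbb R^n):\ \mathrm{TV}(u)\le\eta\}
$$

take values in $U$ and satisfy

$$
V(u)\le \frac1{4K}.
\tag{5}
$$

### The two functionals

Let $H_x^-=(-\infty,x]$ and $H_x^+=(x,\infty)$. For $u,\tilde u\in X$ set

$$
\begin{aligned}
A_i^\pm[u](x)&=\sum_{j<i}|\mu_j|(H_x^+)+\sum_{j>i}|\mu_j|(H_x^-)+\mathbf 1_{i\in G}\,|\mu_i|(H_x^\pm),\\
W_i^\pm[u,\tilde u](x)&=1+\kappa_1\big(A_i^\pm[u](x)+\kappa_2Q(u)\big)
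+\kappa_1\big(A_i^\mp[\tilde u](x)+\kappa_2Q(\tilde u)\big).
\end{aligned}
$$

Thus $1\le W_i^\pm\le C$. The **wave-measure functional** is

$$
\Phi(u,\tilde u)=\int_{\mathbb R}\sum_{i,\pm}q_i\big(u(x),\tilde u(x)\big)^\pm\;W_i^\pm[u,\tilde u](x)\,dx .
\tag{6}
$$

Let $\mathcal D_\delta^*$ be the set of $U$-valued step functions with $\Upsilon<\delta$, and let $\mathcal D_\delta$ be its $L^1$ closure. For $u,\tilde u\in\mathcal D_\delta$, the **relaxed functional** is

$$
\Xi(u,\tilde u)=\lim_{r\downarrow0}\ \inf\big\{\Phi(v,\tilde v):\ v,\tilde v\in\mathcal D_\delta^*,\ \|v-u\|<r,\ \|\tilde v-\tilde u\|<r\big\}.
$$

As in [4, Chapters 7–8] and [6], the constants $C_0,\kappa_1,\kappa_2$ are first chosen large, and then $\delta$ is taken sufficiently small. The role of $C_0$ and $\kappa_2$ is to absorb the error in (2), so we take $C_0,\kappa_2\ge2K$. For small $\delta$ we have $\mathcal D_\delta\subset X$. Sections 3 and 4 need no other restriction on these positive constants.

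*Relation to the notation of [6].* Formula (6) is called $\hat{\mathbf\Xi}$ there, and its restriction to step functions is called $\mathbf\Phi$. We correct two misprints in the summation ranges of [6, Section 4]. The same-family terms of $\hat{\mathbf Q}$ run over $G$ only, and the index $i$ in $\hat{\mathbf A}_i$ is not summed. Both readings are forced by the statement there that $\hat{\mathbf\Xi}=\mathbf\Phi$ on step functions.

**Theorem** (Colombo–Guerra). *Let $S$ be the Standard Riemann Semigroup generated by $f$ on $\mathcal D_\delta$. Then $\Xi=\Phi$ on $\mathcal D_\delta\times\mathcal D_\delta$. Moreover:*

*(i) $C^{-1}\|u-\tilde u\|\le\Xi(u,\tilde u)\le C\|u-\tilde u\|$ for all $u,\tilde u\in\mathcal D_\delta$;*

*(ii) $\Xi(S_tu,S_t\tilde u)\le\Xi(u,\tilde u)$ for all $u,\tilde u\in\mathcal D_\delta$ and $t\ge0$;*

*(iii) $\Xi$ is lower semicontinuous with respect to the $L^1$ norm.*

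## 3. Sampling on a lattice

From now on $h$ runs through $1,\frac12,\frac14,\dots$. For $u\in X$ and $\theta\in\mathbb R$, define

$$
u^{h,\theta}=u(\theta+kh)\quad\text{on }[\theta+kh,\ \theta+(k+1)h),\qquad k\in\mathbb Z .
$$

Sampling does not increase the total variation. On each of these intervals, $|u^{h,\theta}-u|$ is at most the variation of $u$ there. Hence

$$
\|u^{h,\theta}-u\|\le h\eta\qquad\text{and}\qquad u^{h,\theta}\in X .
\tag{7}
$$

Both $\Upsilon(u)$ and $A_i^\pm[u](x)+\kappa_2Q(u)$ have the form

$$
F[u](x)=\sum_{j\in J_-}|\mu_j|(H_x^-)+\sum_{j\in J_+}|\mu_j|(H_x^+)+\kappa Q(u),
\tag{8}
$$

with $J_\pm\subseteq\{1,\dots,n\}$ and $\kappa\ge2K$. We evaluate $F$ at $x$ using a lattice that passes through $x$, so that coarsening the lattice never moves a wave across $x$.

**Lemma 1.** *For every $F$ of the form (8), every $u\in X$ and every $x\in\mathbb R$,*

$$
F[u^{h,x}](x)\uparrow F[u](x)\qquad\text{as }h\downarrow0 .
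$$

*Proof.* Put $x_k=x+kh$ and $\sigma_k=E(u(x_{k-1}),u(x_k))$. The wave measure of $u^{h,x}$ is $\sum_k\sigma_k\delta_{x_k}$, so

$$
F[u^{h,x}](x)=\sum_{k\le0}\sum_{j\in J_-}|\sigma_{k,j}|+\sum_{k\ge1}\sum_{j\in J_+}|\sigma_{k,j}|
+\kappa\sum_{k<l}B(\sigma_k,\sigma_l).
\tag{9}
$$

*Monotonicity.* The wave strengths of $u^{2h,x}$ are $\tau_k=E(u(x_{2k-2}),u(x_{2k}))$. Let

$$
s_k=\sigma_{2k-1}+\sigma_{2k},\qquad \beta=\sum_kB(\sigma_{2k-1},\sigma_{2k}).
$$

By (2), $\sum_k|\tau_k-s_k|\le K\beta$. The indices $k$, $2k-1$ and $2k$ are either all $\le0$ or all $\ge1$. So replacing $\sigma$ by $\tau$ raises the first two terms of (9) by at most $K\beta$ in total.

For the last term, subadditivity of $B$ gives

$$
\sum_{k<l}B(s_k,s_l)\le\sum_{k<l}B(\sigma_k,\sigma_l)-\beta .
$$

By (3) and (5), replacing $s$ by $\tau$ raises the left side by at most $\frac1{2K}\cdot K\beta=\beta/2$. Therefore

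$$
F[u^{2h,x}](x)-F[u^{h,x}](x)\le K\beta-\kappa\beta/2\le0 .
$$

*Convergence.* Let $m,p,g$ be as in (4). On the cell $I_k=(x_{k-1},x_k]$ put $g_h=\sigma_k/m(I_k)$. If $m(I_k)=0$, then $\sigma_k=0$ and we put $g_h=0$ there. By (1), $|g_h|\le C$. By homogeneity, (9) equals

$$
\sum_{\pm}\sum_{j\in J_\pm}\int_{H_x^\pm}|g_{h,j}|\,dm
+\kappa\iint_{T_h}B\big(g_h(y),g_h(z)\big)\,dm(y)\,dm(z),
$$

where the sets $T_h=\bigcup_{k<l}I_k\times I_l$ increase to $\{y<z\}$. By dominated convergence, it suffices to show that $g_h\to g$ $m$-almost everywhere.

Let $I=(a,b]$ be the cell containing a given point $y$. As $h\downarrow0$,

$$
u(a)\to u(y-),\qquad u(b)\to u(y),\qquad m(I)\to m(\{y\}).
$$

If $u$ jumps at $y$, this already gives $g_h(y)\to g(y)$. At $m$-almost every other point, (1) and the identity $u(b)-u(a)=\int_Ip\,dm$ give

$$
g_h(y)=L(u(y))\,\frac1{m(I)}\int_Ip\,dm+o(1).
$$

The partitions into cells are nested and generate the Borel sets. By the martingale convergence theorem [11, §14.2], the cell averages of $p$ therefore converge to $p$ $m$-almost everywhere. Hence $g_h\to g$ $m$-almost everywhere. ∎

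**Lemma 2.** *The functionals $\Phi_h$ defined in $(*)$ are $L^1$-continuous on $X\times X$, and $\Phi_h\uparrow\Phi$ as $h\downarrow0$.*

*Proof.* For the pair $(u^{h,\theta},\tilde u^{h,\theta})$, the integrand in (6) is constant on each interval $[x,x+h)$ with $x\in\theta+h\mathbb Z$. For such $x$ we have $u^{h,\theta}=u^{h,x}$ and $u^{h,x}(x)=u(x)$, and likewise for $\tilde u$. Summing over these intervals and averaging over $\theta$ gives

$$
\Phi_h(u,\tilde u)=\int_{\mathbb R}\sum_{i,\pm}q_i\big(u(x),\tilde u(x)\big)^\pm\;W_i^\pm[u^{h,x},\tilde u^{h,x}](x)\,dx .
\tag{10}
$$

The integrand is Borel measurable by (9). By Lemma 1 it increases, at every $x$, to the integrand of (6). Monotone convergence gives $\Phi_h\uparrow\Phi$.

For continuity, let $v,\tilde v\in X$. Since $E$ is Lipschitz, (9), (3) and (5) give

$$
\big|F[u^{h,x}](x)-F[v^{h,x}](x)\big|\le C\sum_k|u-v|(x+kh).
\tag{11}
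$$

Put $\rho=|u-v|+|\tilde u-\tilde v|$. The map $q$ is Lipschitz and the weights are bounded, so (10), (11) and (1) yield

$$
\begin{aligned}
|\Phi_h(u,\tilde u)-\Phi_h(v,\tilde v)|
&\le C\|\rho\|+C\int|u-\tilde u|(x)\sum_k\rho(x+kh)\,dx\\
&=C\|\rho\|+C\int\rho(x)\sum_k|u-\tilde u|(x-kh)\,dx .
\end{aligned}
$$

The last sum equals $h^{-1}\|u^{h,x}-\tilde u^{h,x}\|$, which by (7) is at most $h^{-1}\|u-\tilde u\|+2\eta$. So the right side tends to $0$ with $\|\rho\|$. ∎

## 4. Proof of (i), (iii) and $\Xi=\Phi$

The functional $\Phi$ satisfies (i) on all of $X\times X$, by (1) and the bounds $1\le W_i^\pm\le C$. By Lemma 2 it is a supremum of continuous functionals, so it is lower semicontinuous on $X\times X$. In particular, $\Phi\le\Xi$ on $\mathcal D_\delta\times\mathcal D_\delta$.

For the reverse inequality, fix $u,\tilde u\in\mathcal D_\delta$ and $r>0$, and choose $h$ with $h\eta<r/2$. Since $\Phi_h$ is continuous and $\mathcal D_\delta^*$ is dense in $\mathcal D_\delta$, there are $v,\tilde v\in\mathcal D_\delta^*$, within distance $r/2$ of $u,\tilde u$, such that

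$$
\Phi_h(v,\tilde v)<\Phi_h(u,\tilde u)+r\le\Phi(u,\tilde u)+r .
$$

The left side is an average over $\theta$. Hence, for some $\theta$,

$$
\Phi(v^{h,\theta},\tilde v^{h,\theta})<\Phi(u,\tilde u)+r .
$$

These two samples are step functions, since $v$ and $\tilde v$ have compact support. They belong to $\mathcal D_\delta^*$ by Lemma 1 with $F=\Upsilon$ and $x=\theta$. By (7), they lie at distance less than $r$ from $u$ and $\tilde u$. Letting $r\downarrow0$ gives $\Xi(u,\tilde u)\le\Phi(u,\tilde u)$.

Thus $\Xi=\Phi$, and (i) and (iii) are proved. ∎

## 5. Proof of (ii)

We use the following classical result from [5], in the form given in [4, Chapter 7 and Theorems 8.1–8.2]. These sources take $k_j=1$. Other values rescale the strengths in each family and affect only the constants; compare [1].

**Front tracking theorem.** *Let $C_0,\kappa_1,\kappa_2$ be large and then $\delta$ small. For $v\in\mathcal D_\delta^*$ and small $\varepsilon>0$, front tracking produces an $L^1$-continuous curve of step functions $w(t)$, with $w(0)=v$ and $\mathrm{TV}(w(t))\le C\delta$. It has the following properties.*

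*(a) The jumps, called fronts, travel along finitely many straight segments or half-lines, with finitely many interactions. Each front is either a single wave of one family or is labelled non-physical. At each time, the sizes of the non-physical jumps sum to at most $\varepsilon$. Before the first interaction, the fronts are the waves of the Riemann problems at the jumps of $v$, with each rarefaction cut into small ones.*

*(b) For every $t\geq 0$, $w(t)\to S_tv$ in $L^1$ as $\varepsilon\to0$. The map $S_t$ is $L^1$-Lipschitz on $\mathcal D_\delta$.*

*(c) Given two such curves, define $\Phi^\varepsilon(t)$ like $\Phi(w(t),\tilde w(t))$, with one change. Each non-physical front is omitted from $A_i^\pm$, and is counted in $Q$ as a wave of a fictitious family $n+1$ whose strength is the size of the jump. Then, for times $0<s<t$ at which no interaction occurs,*

$$
\Phi^\varepsilon(t)\le\Phi^\varepsilon(s)+C\varepsilon(t-s).
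$$

Let $w,\tilde w$ start from $v,\tilde v\in\mathcal D_\delta^*$. Since $\delta$ is small, they remain in $X$.

For small $s>0$ there are no non-physical fronts. Fronts issuing from the same point do not approach one another, and cutting a rarefaction preserves its total strength. Hence $Q(w(s))=Q(v)$ and $Q(\tilde w(s))=Q(\tilde v)$. The bounded integrands of $\Phi^\varepsilon(s)$ and $\Phi(v,\tilde v)$ therefore agree outside a neighbourhood of the initial jumps of measure $O(s)$. Letting $s\downarrow0$ in (c) gives

$$
\Phi^\varepsilon(t)\le\Phi(v,\tilde v)+C\varepsilon t .
$$

The weights in $\Phi(w(t),\tilde w(t))$ and in $\Phi^\varepsilon(t)$ differ only in the terms involving a non-physical front. By (a), these terms total at most $C\varepsilon$. All weights are at least $1$, so

$$
\Phi(w(t),\tilde w(t))\le(1+C\varepsilon)\big(\Phi(v,\tilde v)+C\varepsilon t\big).
$$

This extends to the interaction times, because $\Phi$ is lower semicontinuous on $X\times X$. Letting $\varepsilon\to0$ and using (b) and lower semicontinuity again, we obtain

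$$
\Phi(S_tv,S_t\tilde v)\le\Phi(v,\tilde v)\qquad(v,\tilde v\in\mathcal D_\delta^*,\ t\ge0).
$$

Finally, let $u,\tilde u\in\mathcal D_\delta$. By the definition of $\Xi$, there are $v_\nu,\tilde v_\nu\in\mathcal D_\delta^*$ converging to $u,\tilde u$ with $\Phi(v_\nu,\tilde v_\nu)\to\Xi(u,\tilde u)$. Since $S_t$ is continuous,

$$
\Xi(S_tu,S_t\tilde u)=\Phi(S_tu,S_t\tilde u)
\le\liminf_{\nu\to\infty}\Phi(S_tv_\nu,S_t\tilde v_\nu)
\le\Xi(u,\tilde u).
$$

This proves (ii) and completes the proof of the Theorem. ∎

**Remark.** The same argument recovers the lower semicontinuity of $Q$ and $\Upsilon$ on $X$, proved in [3, 6]. Take $F=2KQ$ or $F=\Upsilon$, neither of which depends on $x$. The averages $\int_0^1F[u^{h,\theta}]\,d\theta$ increase to $F[u]$ by Lemma 1, and they are $L^1$-Lipschitz with constant $C/h$ by (11).
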